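\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,mathrsfs,tikz}
\usepackage[margin=3.3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainresult}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\caA}{\mathcal A}
\newcommand{\caH}{\mathscr H}
\newcommand{\caK}{\mathscr K}
\newcommand{\caG}{\mathcal G}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\id}{\mathrm{id}}
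\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ran}{ran}

\title{A Short Proof of Haag Duality for 2D Tensor Network States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haag duality for cones, exact or approximate, is the hypothesis under which the anyons of a two-dimensional spin system can be described as superselection sectors. Ogata, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on proved that the tensor network states built from biconnected $C^*$-weak Hopf algebras satisfy it approximately, and exactly after coarse-graining. We give a short proof of their theorem, which also yields exact duality for every cone of the original lattice. The weights of the network cancel and leave a string diagram. Cutting this diagram along two arcs of the boundary of a rectangle gives an explicit local approximation of any operator that commutes with the exterior of the cone. The argument uses no commutation theorem, modular theory, entropy or parent Hamiltonian.
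\end{abstract}

\maketitle

\section{Introduction}

In algebraic quantum field theory \cite{HK}, Haag duality says that an operator commuting with everything outside a region is an observable of that region. It underlies the theory of superselection sectors of Doplicher, Haag and Roberts \cite{DHR}. For spin systems in the plane the relevant regions are cones. Naaijkens proved cone duality for the toric code \cite{Naa}, and Fiedler and Naaijkens for abelian quantum double models \cite{FN}. Ogata introduced an approximate version, which is stable within a gapped phase and suffices to construct a braided category of anyons \cite{Oga}.

The non-abelian case was settled by Ogata, P\'erez-Garc\'ia and Ruiz-de-Alarc\'on \cite{OPR}, for the tensor network states that Moln\'ar et al.\ \cite{Mol} associate with biconnected $C^*$-weak Hopf algebras. Their proof rests on the commutation theorem of Rieffel and van Daele. To verify its hypothesis they establish a bulk-boundary correspondence, construct a commuting parent Hamiltonian, prove local topological order, and move observables across the boundary of the cone.

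Three further approaches have appeared since. Naaijkens, Penneys and Wallick \cite{NPW} add an axiom to those of local topological order, deduce duality by Tomita--Takesaki theory, and check the axiom for Levin--Wen models. Kato and Ogata \cite{KO} deduce duality from the entanglement bootstrap axioms \cite{SKK}, again by modular theory. The work closest to ours is that of Liu and van Luijk \cite{LvL}. They show that duality is equivalent to the asymptotic vanishing of a conditional mutual information, using approximate Petz recovery for sufficiency. They also observe that this gives the theorem of \cite{OPR} once a strict area law, or the bootstrap axiom A1, is supplied for the state.

Here we prove the theorem of \cite{OPR} directly from the definition of the tensors, and remove the need for coarse-graining.

\begin{mainresult}[Corollary~\ref{cor:1}]
The tensor network state of a biconnected $C^*$-weak Hopf algebra satisfies Haag duality for every cone of the original lattice. In particular, it satisfies approximate Haag duality.
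\end{mainresult}

\begin{mainresult}[Corollary~\ref{cor:2}]
Duality also holds for the cone-like regions of \cite{OPR}, and for every cone of the lattice whose sites are $2\times2$ blocks.
\end{mainresult}

The idea is as follows. A cone divides the boundary ring of a large rectangle into two arcs. Fuse the strings that leave the rectangle through each arc into a single string. The two resulting labels must be dual to each other, and by Schur's lemma this label is all that the inside shares with the outside. So the GNS vector is a finite sum $\sum_a\psi_a\otimes\eta_a$ of inside vectors times outside vectors, and $a$ can be read on either arc. If an operator commutes with the exterior of the cone, its partial expectation values in the vectors $\eta_a$ form a local operator in the cone. These local operators converge weakly to the original one as the rectangle grows.

Several ingredients have precedents. The decomposition is that of a quantum Markov chain \cite{HJPW}, so for pure states our sufficient condition is a special case of the criterion of \cite{LvL}. We need neither result, because the decomposition can be read off the diagram and implies duality in a few lines. The description of Levin--Wen ground states \cite{LW} by evaluation of diagrams, including Lemma~\ref{lem:path} in essence, is known \cite{Kir,Gre,JNPW}. Fusing the strings that cross a cut goes back to entropy computations such as \cite{LW2}. That the weak Hopf networks are string-nets was anticipated in \cite{Mol}, and we prove the form we need in Proposition~\ref{prop:diagram}. From \cite{OPR} we use the definitions and no results. What we quote is the basic theory of $C^*$-weak Hopf algebras and the graphical calculus of unitary fusion categories.

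We now fix the setting. Each site $\bx\in\bbZ^2$ carries a copy $\caH_\bx$ of a finite-dimensional Hilbert space. For finite $\Lambda$ put $\caH_\Lambda=\bigotimes_{\bx\in\Lambda}\caH_\bx$ and $\caA_\Lambda=\End\caH_\Lambda$, with $\caH_\emptyset=\bbC$. For $\Gamma\subset\bbR^2$ let $\caA_\Gamma$ be the $C^*$-inductive limit of the $\caA_\Lambda$ over finite $\Lambda\subset\Gamma\cap\bbZ^2$, and let $\caA=\caA_{\bbZ^2}$. A state is \emph{supported} on a subspace $\caG\subset\caH_\Lambda$ if it takes the value $1$ on the projection onto $\caG$. Inner products are linear in the second variable. A \emph{cone} is a set
\[
\{\boldsymbol p+t(\cos\beta,\sin\beta):t>0,\ |\beta-\theta|<\varphi\},
\qquad \boldsymbol p\in\bbR^2,\quad\theta\in\bbR,\quad 0<\varphi<\pi .
\]

\begin{definition*}
A state on $\caA$ with GNS triple $(\caH,\pi,\Psi)$ satisfies \emph{Haag duality for} $\Gamma$ if
\[
\pi(\caA_{\Gamma^c})'=\pi(\caA_\Gamma)''.
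\]
\end{definition*}

The inclusion $\supset$ is automatic. \emph{Approximate} Haag duality \cite{Oga} requires, for each cone $\Gamma$, only that $\pi(\caA_{\Gamma^c})'\subset U\pi(\caA_{\tilde\Gamma})''U^*$. Here $\tilde\Gamma\supset\Gamma$ is a shifted and widened cone, and $U$ is a unitary approximated in norm, at a uniform rate, by unitaries of larger cones. Duality for all cones implies it, with all these unitaries equal to $1$.

Section~\ref{sec:suff} proves the sufficient condition. Section~\ref{sec:states} defines the states and rewrites them as string diagrams. Section~\ref{sec:proof} verifies the condition and derives the main results.

\section{A sufficient condition for Haag duality}\label{sec:suff}

\subsection{Splitting of finite systems}

Below, $I$ will be the interior of a rectangle, and $R$ and $L$ the parts of its boundary ring inside and outside the cone.

\begin{definition}\label{def:split}
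Let $\Lambda=I\sqcup R\sqcup L$ be finite. A subspace $\caG\subset\caH_\Lambda$ \emph{splits along} $(I,R,L)$ if there are isometric embeddings of finite orthogonal sums
\[
\bigoplus_a R_a^\inn\otimes R_a^\out\subset\caH_R,\qquad
\bigoplus_a L_a^\inn\otimes L_a^\out\subset\caH_L,
\]
and vectors $\psi_a\in\caH_I\otimes R_a^\inn\otimes L_a^\inn$, such that
\[
\caG\subset\bigoplus_a\psi_a\otimes R_a^\out\otimes L_a^\out .
\]
\end{definition}

\begin{theorem}\label{thm:suff}
Let $\omega_0$ be a state on $\caA$ and let $\Gamma\subset\bbZ^2$. Suppose that for each $n$ the state $\omega_0$ is supported on a subspace that splits along $(I_n,R_n,L_n)$, where $R_n\subset\Gamma$, $L_n\subset\Gamma^c$ and $I_n\uparrow\bbZ^2$. Then $\omega_0$ satisfies Haag duality for $\Gamma$.
\end{theorem}

\begin{proof}
Let $B\in\pi(\caA_{\Gamma^c})'$. Fix $n$ and drop it from the names of the regions. Since $\caA_\Lambda$ is a full matrix algebra, we may write $\caH=\caH_\Lambda\otimes\caK$ and omit $\pi$. By hypothesis
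\[
\Psi=\sum_a\psi_a\otimes\eta_a,\qquad \eta_a\in R_a^\out\otimes L_a^\out\otimes\caK .
\]
Discard the zero terms and rescale the $\psi_a$ so that $\|\eta_a\|=1$. Define isometries
\[
V_a:\caH_I\otimes R_a^\inn\otimes L_a^\inn\to\caH,\qquad V_av=v\otimes\eta_a .
\]

For an operator $C$ on $\caH_{I\setminus\Gamma}\otimes L_a^\inn$, let $\tilde C\in\caA_{(I\setminus\Gamma)\cup L}$ be $C\otimes1_{L_a^\out}$, extended by zero. Then $\tilde C$ commutes with $B$, and
\[
\tilde CV_a=V_aC,\qquad V_a^*\tilde C=CV_a^*,\qquad \tilde CV_{a'}=0\quad(a'\ne a).
\]
Taking $C=1$ gives $V_a^*BV_{a'}=0$ for $a'\ne a$. Moreover $V_a^*BV_a$ commutes with every $C$, so it equals $B_a\otimes 1$ for an operator $B_a$ on $\caH_{I\cap\Gamma}\otimes R_a^\inn$. Extending by zero again, put
\[
B^{(n)}=\bigoplus_aB_a\otimes1_{R_a^\out}\in\caA_{(I\cap\Gamma)\cup R}\subset\caA_\Gamma .
\]
Then $\|B^{(n)}\|\le\|B\|$ and $V_a^*B^{(n)}V_{a'}=V_a^*BV_{a'}$ for all $a,a'$. The sum of the ranges of the $V_a$ contains $\caA_I\Psi$, so $B^{(n)}$ and $B$ have the same matrix elements between vectors of $\caA_{I_n}\Psi$. These spaces increase to a dense subspace of $\caH$. Hence $B^{(n)}\to B$ weakly, and $B\in\pi(\caA_\Gamma)''$.
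\end{proof}

\section{Construction and properties of the states}\label{sec:states}

\subsection{Algebraic framework}

Let $A$ be a $C^*$-weak Hopf algebra \cite{BNS} with antipode $S$ and coproduct $\Delta(x)=x_{(1)}\otimes x_{(2)}$. Thus $A$ is a finite-dimensional $C^*$-algebra and $\Delta$ is a $*$-homomorphism, not necessarily unital. The ranges $A^L$ and $A^R$ of the maps $\varepsilon^L(x)=x_{(1)}S(x_{(2)})$ and $\varepsilon^R(x)=S(x_{(1)})x_{(2)}$ are commuting unital $*$-subalgebras, exchanged by $S$. We assume that $A$ is \emph{biconnected}: the trivial representations of $A$ and of its dual $A^*$ are irreducible. For $A$ this means $A^L\cap\operatorname{Center}A=\bbC1$.

We use the following standard facts from \cite[Sections 2--4]{BNS} and \cite[Sections 2--3]{BS}. A hat marks the corresponding element of $A^*$, and $\propto$ means equality up to a positive constant.

\begin{enumerate}
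\setlength{\itemsep}{3pt}
\item[(W1)] We have $\Delta(1)\in A^R\otimes A^L$. The iterated coproduct of $1$ in $A^{\otimes n}$ is the product of the commuting projections $\Delta(1)_{k,k+1}$. For $z\in A^L$ and $y\in A^R$,
\begin{gather*}
\Delta(z)=(z\otimes1)\Delta(1)=\Delta(1)(z\otimes1),\qquad
\Delta(y)=(1\otimes y)\Delta(1)=\Delta(1)(1\otimes y),\\
\Delta(1)(S^{-1}(z)\otimes1)=\Delta(1)(1\otimes z).
\end{gather*}
\item[(W2)] The Haar integral $h=h^*$ satisfies $\varepsilon^L(h)=\varepsilon^R(h)=1$ and, for $x\in A$,
\[
xh=\varepsilon^L(x)h,\qquad S(x)h_{(1)}\otimes h_{(2)}=h_{(1)}\otimes xh_{(2)} .
\]
\item[(W3)] The elements $g_L=(\hat h(h_{(2)})h_{(1)})^{1/2}\in A^L$ and $g_R=(\hat h(h_{(1)})h_{(2)})^{1/2}\in A^R$ are positive and invertible, and $S^{\pm1}(g_L)=g_R$. The element $g=g_Lg_R^{-1}$ satisfies $\Delta(g)=(g\otimes g)\Delta(1)$ and $S(x)g=gS^{-1}(x)$. The map
\[
J(x)=g^{-1/2}S(x)g^{1/2}=g^{1/2}S^{-1}(x)g^{-1/2}
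\]
preserves adjoints and reverses products and coproducts.
\item[(W4)] The finite-dimensional unital $*$-representations of $A$ form a unitary fusion category $\Rep A$. Its product is $Y\boxtimes Z=\Delta(1)(Y\otimes Z)$, and the product of morphisms is the restriction of $\otimes$. The characters $\chi_a$ and quantum dimensions $d_a$ of the simple objects $a$ satisfy
\begin{equation}\label{eq:traces}
(\chi_a(g))_a\propto(d_a)_a,\qquad
\hat g_L^{-1}\hat h\hat g_L^{-1}=\sum_a\chi_a(g)\chi_a .
\end{equation}
\end{enumerate}
For the reader's convenience, Appendix~\ref{app} recalls the proof of \eqref{eq:traces}. Applying $S^{\pm1}$ to (W2) gives
\begin{align}
xh_{(1)}\otimes S(h_{(2)})&=h_{(1)}\otimes S(h_{(2)})x,& S^{-1}(h_{(2)})h_{(1)}&=1,\label{eq:h1}\\
xh_{(2)}\otimes S^{-1}(h_{(1)})&=h_{(2)}\otimes S^{-1}(h_{(1)})x,& h_{(2)}S^{-1}(h_{(1)})&=1.\label{eq:h2}
\end{align}
Put $\xi=g_Lg_R$. The following normalization is known, see \cite{BS} and \cite[Appendix B]{OPR}.

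\begin{lemma}\label{lem:iota}
There is $\imath>0$ such that $\Omega=\imath^{-1}g_L^{-1}hg_L^{-1}$ is an orthogonal projection and $\chi_a(\xi^{-1})=\imath\chi_a(g)$ for all $a$.
\end{lemma}

\begin{proof}
The element $\varepsilon^L(hg_L^{-2})=h_{(1)}g_L^{-2}S(h_{(2)})$ of $A^L$ is central by \eqref{eq:h1}, so it is a scalar $\imath$. By (W3) and \eqref{eq:h1},
\[
\imath\chi_a(g)=\chi_a\big(g_L^{-2}S(h_{(2)})gh_{(1)}\big)=\chi_a\big(g_L^{-2}gS^{-1}(h_{(2)})h_{(1)}\big)=\chi_a(\xi^{-1}).
\]
In particular $\imath>0$. Finally $hg_L^{-2}h=\imath h$ by (W2), so $\Omega^2=\Omega=\Omega^*$.
\end{proof}

\subsection{Construction of the tensor network states}

We recall the model of \cite[Section 3.4]{OPR}. Fix a faithful unital $*$-representation $(X,\Phi)$ of $A$. Then $X\cong\bigoplus_aa\otimes\bbC^{m_a}$ with every $m_a\ge1$. We omit $\Phi$ when elements of $A$ act on $X$. Let $\omega\propto\hat g_L^{-1}\hat h\hat g_L^{-1}$ be the analogue of $\Omega$ in $A^*$, and define $b\in\Phi(A)$ by $\Tr(b\,\Phi(x))=\omega(x)$. By \eqref{eq:traces},
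\begin{equation}\label{eq:w}
b^{1/2}\propto w:=\bigoplus_a(d_a/m_a)^{1/2}\,1_{a\otimes\bbC^{m_a}} .
\end{equation}

The space of a site is $\caH_\bx=X^*\otimes X^*\otimes X\otimes X$, whose factors are the left, bottom, right and top legs. With $\bar\Phi(y)=\Phi(J(y))^{\mathrm t}$, it carries the possibly non-unital $*$-representation
\[
\Phi_\bx(y)=\bar\Phi(y_{(1)})\otimes\bar\Phi(y_{(2)})\otimes\Phi(y_{(3)})\otimes\Phi(y_{(4)}).
\]
The tensor at $\bx$ is the map $\Phi_\bx(\Omega)\kappa$ from a virtual copy of $\caH_\bx$ to the physical one, where
\[
\kappa=(b^{1/4}\xi^{1/4})^{\mathrm t}\otimes(b^{1/4}g^{-1/4})^{\mathrm t}\otimes b^{1/4}g^{-1/4}\otimes b^{1/4}\xi^{1/4}.
\]
(The element $\xi$ of \cite{OPR} is a positive multiple of ours. This only rescales the tensor.)

Let $\Lambda$ be a rectangle. Inserting the identity tensor of $X^*\otimes X$ into the two virtual legs of each inner edge gives a map $F_\Lambda$ from the remaining virtual legs to $\caH_\Lambda$. Its range $\caG_\Lambda$ is the space of tensor network states with arbitrary boundary conditions. By construction,
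\begin{equation}\label{eq:nested}
\caG_{\Lambda'}\subset\caG_\Lambda\otimes\caH_{\Lambda'\setminus\Lambda}\qquad\text{for }\Lambda\subset\Lambda'.
\end{equation}
The state studied in \cite{OPR} is
\begin{equation}\label{eq:limit}
\omega_0(O)=\lim_{n\to\infty}\langle\Psi_n,O\Psi_n\rangle,\qquad O\text{ local},
\end{equation}
for any rectangles $\Lambda_n\uparrow\bbZ^2$ and unit vectors $\Psi_n\in\caG_{\Lambda_n}$. We will see in Section~\ref{sec:proof} that it is well defined and pure.

\subsection{The network as a string diagram}

We use the graphical calculus of a unitary fusion category with its standard duals \cite{LR,TV}. The value of a planar diagram is invariant under isotopy, and a subdiagram inside a disk may be replaced by its value. After decomposing $Y$ and $Z$ into simple objects, a morphism $f\in\Hom(Y,Z)$ has the form $\bigoplus_a1_a\otimes f_a$. We give $\Hom(Y,Z)$ the norm defined by the categorical trace,
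\begin{equation}\label{eq:norm}
\|f\|^2=\sum_ad_a\Tr(f_a^*f_a).
\end{equation}
Bending legs from the source to the target, on either side, is unitary for this norm. So the value of a diagram in a disk can be regarded as a vector of $\Hom(\one,Y)$, where $\one$ is the unit object and $Y$ is the product of the free legs in cyclic order.

Let $E=\Hom(X\boxtimes X,X\boxtimes X)$. We draw $T\in E$ as a vertex with inputs (bottom, left) and outputs (right, top), in this order. We also view $T$ as an operator on $X\otimes X$ with $T=\Delta(1)T\Delta(1)$. For a rectangle $\Lambda$, let $\ev_\Lambda$ be the linear map on $E^{\otimes\Lambda}$ that sends $\bigotimes_\bx T_\bx$ to the value of the diagram with $T_\bx$ at $\bx$ and $w$ on every inner edge. For a path $R$ of distinct sites, define $\ev_R$ in the same way, joining only the edges of the path.

\begin{proposition}\label{prop:diagram}
There is an isometric embedding $E\subset\caH_\bx$ under which, for every rectangle $\Lambda$, the space $\caG_\Lambda$ is the orthogonal complement of $\ker\ev_\Lambda$ in $E^{\otimes\Lambda}$.
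\end{proposition}

\begin{proof}
\emph{Step 1: one site.} Identify $\caH_\bx$ with the operators on $X\otimes X$, from (bottom, left) to (right, top), with the Hilbert--Schmidt norm. Let $A$ act on $X\otimes X$ through $\Delta$. Since $J$ reverses coproducts, $\Phi_\bx(y)t=y_{(2)}\,t\,J(y_{(1)})$.

By \eqref{eq:h2}, the map $M(t)=h_{(2)}\,t\,S^{-1}(h_{(1)})$ takes values in $E$ and is the identity on $E$. By (W1) and (W3),
\[
\Phi_\bx(g_L^{-1}h)\,t=h_{(2)}\,t\,J(h_{(1)})\,g_R^{-1}=M(tg^{1/2})\,\xi^{-1/2}.
\]
As $g_L$ is invertible, the projection $\Phi_\bx(\Omega)$ has the same range as this map, namely $E\xi^{-1/2}$. By Lemma~\ref{lem:iota} and \eqref{eq:traces},
\[
\|T\xi^{-1/2}\|_{\mathrm{HS}}^2=\sum_a\chi_a(\xi^{-1})\Tr(T_a^*T_a)\propto\|T\|^2 .
\]
So a multiple of $T\mapsto T\xi^{-1/2}$ is an isometry from $E$ onto $\ran\Phi_\bx(\Omega)$. This is our embedding. Now $\caG_\Lambda=(\ker F_\Lambda^*)^\perp$ lies in $E^{\otimes\Lambda}$, and it remains to show that $F_\Lambda^*$ and $\ev_\Lambda$ have the same kernel there.

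\emph{Step 2: the weights cancel.} Up to a constant, $F_\Lambda^*(\bigotimes_\bx T_\bx)$ is the contraction of the tensors $\kappa(T_\bx\xi^{-1/2})$ along the inner edges. On each inner edge the two factors from $\kappa$ multiply to $b^{1/2}\xi^{1/4}g^{-1/4}\propto wg_R^{1/2}$. Fixed invertible operators on the free legs do not affect the kernel. We may therefore keep $w$ on the inner edges and attach $g_R^{1/2}$ to both inputs of every vertex.

By (W1), each $T\in E$ commutes with $A^L\otimes1$ and $1\otimes A^R$, and $T(g_R^{1/2}\otimes1)=T(1\otimes g_L^{1/2})$. The vertex tensor thus becomes
\[
T\,(g_L^{-1/2}\otimes g_R^{-1/2})(g_R^{1/2}\otimes g_R^{1/2})
=(g_L^{-1/2}\otimes1)\,T\,(1\otimes g_L^{1/2}).
\]
This is $T$ with $g_L^{-1/2}$ on its right leg and $g_L^{1/2}$ on its left leg. These factors commute with $w$ and cancel on each horizontal inner edge. We are left with the ordinary contraction $N$ of the $T_\bx$ and the $w$'s.

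\emph{Step 3: from $\otimes$ to $\boxtimes$.} The operator $N$ is a circuit on $X^{\otimes n}$, where $n$ is the number of rows plus the number of columns of $\Lambda$. With the wires suitably numbered, $T_{(i,j)}$ acts on wires $j-i$ and $j-i+1$. Every gate commutes with every $\Delta(1)_{k,k+1}$, because $\Delta(1)\in A^R\otimes A^L$. Each of these projections is absorbed by a gate acting on wires $k,k+1$. Hence $N$ vanishes on the orthogonal complement of $X^{\boxtimes n}$, and on $X^{\boxtimes n}$ it is $\ev_\Lambda(\bigotimes_\bx T_\bx)$ by (W4).
\end{proof}

The values of the weights \eqref{eq:w} matter only in the next lemma. Recall that a \emph{coisometry} is a map whose adjoint is an isometry.

\begin{lemma}\label{lem:path}
For every path $R$, the map $\ev_R$ is a coisometry onto $\Hom(\one,Y)$, where $Y$ is the product of the free legs of the path.
\end{lemma}

\begin{proof}
Join the sites one edge at a time. Since bending legs is unitary, it suffices to show that, for all objects $Z$ and $Z'$, the map
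\[
\Hom(X,Z')\otimes\Hom(Z,X)\to\Hom(Z,Z'),\qquad f'\otimes f\mapsto f'wf,
\]
is a coisometry. By \eqref{eq:norm}, each of the three morphism spaces has an orthonormal basis of the form $e^a_{ij}=d_a^{-1/2}\,1_a\otimes|i\rangle\langle j|$. In these bases the map is
\[
e^a_{ij}\otimes e^{a'}_{kl}\mapsto\delta_{aa'}\,\delta_{jk}\,m_a^{-1/2}\,e^a_{il}.
\]
Its adjoint sends the vectors $e^a_{il}$ to the orthonormal vectors $m_a^{-1/2}\sum_{j=1}^{m_a}e^a_{ij}\otimes e^a_{jl}$.
\end{proof}

\section{Proof of the sufficient condition via string diagrams}\label{sec:proof}

\subsection{Splitting along the boundary of a rectangle}

From now on rectangles have at least three rows and three columns. The \emph{ring} of a rectangle $\Lambda$ is the cycle formed by its sites that have a neighbour outside $\Lambda$. The other sites form its \emph{interior}. An \emph{arc} is a set of consecutive sites of the ring; the empty set and the whole ring are allowed.

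\begin{proposition}\label{prop:split}
Let $\Lambda$ be a rectangle with interior $I$, and let $R$ and $L$ be complementary arcs of its ring. Then $\caG_\Lambda$ splits along $(I,R,L)$. If $R=\emptyset$, the splitting has a single summand.
\end{proposition}

\begin{proof}
Regard $R$ as a path, leaving one edge unjoined if it is the whole ring. The legs of $R$ that leave $\Lambda$ are consecutive in the cyclic order around this path. Let $Y_R$ be their product, and let $Z_R$ be the product of the other free legs of the path. If $R=\emptyset$, put $Y_R=Z_R=\one$ and $\ev_R=\id_\bbC$. Define $Y_L$ and $Z_L$ in the same way. For each simple object $a$, with dual $\bar a$, set
\begin{align*}
R_a^\inn&=\Hom(\one,a\boxtimes Z_R),&R_a^\out&=\Hom(a,Y_R),\\
L_a^\inn&=\Hom(\one,\bar a\boxtimes Z_L),&L_a^\out&=\Hom(\bar a,Y_L).
\end{align*}
Rescale the norms of $R_a^\out$ and $L_a^\out$ so that isometries are unit vectors. By semisimplicity, $r\otimes u\mapsto(u\boxtimes\id)r$ gives unitary identifications
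\[
\bigoplus_aR_a^\inn\otimes R_a^\out=\Hom(\one,Y_R\boxtimes Z_R),\qquad
\bigoplus_aL_a^\inn\otimes L_a^\out=\Hom(\one,Y_L\boxtimes Z_L).
\]
By Lemma~\ref{lem:path}, $\ev_R^*$ and $\ev_L^*$ embed these spaces isometrically in $\caH_R$ and $\caH_L$.

Evaluating the two paths first, we get a factorization $\ev_\Lambda=\ev'\circ(\id_I\otimes\ev_R\otimes\ev_L)$. By Proposition~\ref{prop:diagram}, $\caG_\Lambda=\ran\ev_\Lambda^*$ is the image of $(\ker\ev')^\perp$ under our embeddings. For $t\in E^{\otimes I}$, $r\otimes u\in R_a^\inn\otimes R_a^\out$ and $l\otimes v\in L_{a'}^\inn\otimes L_{a'}^\out$, we have
\[
\ev'\big(t\otimes(r\otimes u)\otimes(l\otimes v)\big)=(u\boxtimes v)\circ D(t\otimes r\otimes l).
\]
Here $D(t\otimes r\otimes l)\in\Hom(\one,a\boxtimes\overline{a'})$ is the value of the diagram with $u$ and $v$ removed. When both arcs are nonempty, it is the dashed box below, where double lines stand for several legs and the weights $w$ are not drawn.
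\[
\begin{tikzpicture}
\node[draw,circle] (t) at (0,0) {$t$};
\node[draw,minimum size=5mm] (r) at (1.3,0) {$r$};
\node[draw,minimum size=5mm] (l) at (-1.3,0) {$l$};
\node[draw,minimum size=5mm] (u) at (3.2,0) {$u$};
\node[draw,minimum size=5mm] (v) at (-3.2,0) {$v$};
\draw[double] (l)--(t);
\draw[double] (t)--(r);
\draw (l) to[bend left=60] (r);
\draw (l) to[bend right=60] (r);
\draw (r)--node[above,pos=.65]{$a$}(u);
\draw (l)--node[above,pos=.65]{$\overline{a'}$}(v);
\draw[double] (u)--(4.3,0) node[right]{$Y_R$};
\draw[double] (v)--(-4.3,0) node[left]{$Y_L$};
\draw[dashed] (-1.85,-1.1) rectangle (1.85,1.1);
\end{tikzpicture}
\]
By Schur's lemma, $\Hom(\one,a\boxtimes\overline{a'})\cong\Hom(a',a)$ is zero for $a\ne a'$ and one-dimensional for $a=a'$. In the second case $D$ is a linear functional, so it is the inner product with a vector $\psi_a\in E^{\otimes I}\otimes R_a^\inn\otimes L_a^\inn$. Therefore $\ev'$ vanishes on the orthogonal complement of $\bigoplus_a\psi_a\otimes R_a^\out\otimes L_a^\out$, and this sum contains $\caG_\Lambda$.

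If $R=\emptyset$, then $R_a^\out=\Hom(a,\one)$ vanishes unless $a=\one$.
\end{proof}

\begin{corollary}\label{cor:limit}
Formula \eqref{eq:limit} defines a state $\omega_0$ that is independent of all choices and is supported on $\caG_\Lambda$ for every rectangle $\Lambda$.
\end{corollary}

\begin{proof}
Fix a copy of $\one$ in $X$ and let every $T_\bx$ be the projection onto $\one\boxtimes\one$. This diagram has a nonzero value, so each $\caG_\Lambda$ contains unit vectors.

Let $O$ be supported in the interior of $\Lambda$, and apply Proposition~\ref{prop:split} with $R=\emptyset$. By \eqref{eq:nested}, $\Psi_n$ has the form $\psi_\one\otimes\eta$ as soon as $\Lambda_n\supset\Lambda$. Then $\langle\Psi_n,O\Psi_n\rangle=\langle\psi_\one,O\psi_\one\rangle/\|\psi_\one\|^2$, which depends neither on $n$ nor on $\Psi_n$. The claim about supports also follows from \eqref{eq:nested}.
\end{proof}

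\subsection{Proof of the main results}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\bbZ^2$, and suppose there are rectangles $\Lambda_n\uparrow\bbZ^2$ each of whose rings meets $\Gamma$ in an arc. Then $\omega_0$ satisfies Haag duality for $\Gamma$. In particular, $\omega_0$ is pure.
\end{theorem}

\begin{proof}
Let $I_n$ be the interior of $\Lambda_n$, and let $R_n$ and $L_n$ be the parts of its ring in $\Gamma$ and in $\Gamma^c$. By Proposition~\ref{prop:split} and Corollary~\ref{cor:limit}, Theorem~\ref{thm:suff} applies. For $\Gamma=\emptyset$ it gives $\pi(\caA)'=\bbC1$, which is purity.
\end{proof}

\begin{corollary}\label{cor:1}
The state $\omega_0$ satisfies Haag duality for every cone, and hence approximate Haag duality.
\end{corollary}

\begin{proof}
For large $n$ the apex is an interior point of the square $Q_n=[-n,n]^2\subset\bbR^2$. Radial projection from the apex is then a homeomorphism from $\partial Q_n$ to the circle of directions. So the cone meets $\partial Q_n$ in a connected set, and it meets the ring $\partial Q_n\cap\bbZ^2$ in an arc.
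\end{proof}

A \emph{cone-like region} in the sense of \cite[Definition 4.1.1]{OPR} lies between two infinite paths of the dual lattice. The paths start at the same point, are otherwise disjoint, and are monotone in each coordinate. We do not need the further conditions imposed there.

\begin{corollary}\label{cor:2}
The state $\omega_0$ satisfies Haag duality for every cone-like region, and for every cone of the lattice whose sites are $2\times2$ blocks.
\end{corollary}

\begin{proof}
An infinite monotone dual path that starts inside $Q_n$ crosses $\partial Q_n$ exactly once. For large $n$ the boundary of a cone-like region therefore meets $\partial Q_n$ in two points, and the region meets the ring in an arc.

For the second claim, label the block $\{2i,2i+1\}\times\{2j,2j+1\}$ by $(i,j)$, and let $\Gamma$ be the union of the blocks whose labels lie in a given cone. The ring of $[-2n,2n+1]^2$ runs through the blocks labelled by $\partial Q_n\cap\bbZ^2$ in their cyclic order. For large $n$ the labels in the cone form an arc, as above, so this ring meets $\Gamma$ in an arc.
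\end{proof}

\begin{remark}
After Proposition~\ref{prop:diagram}, the proof uses only a unitary fusion category and an object $X$ that contains every simple object. It therefore applies as it stands to Levin--Wen states, for which all $m_a=1$. Some condition on the region and on the interior is necessary: duality can fail for a union of two cones (see \cite{LvL}), and for a single cone in the presence of a non-abelian anyon \cite{WW}.
\end{remark}

\appendix

\section{Proof of the trace formulas}\label{app}

The formulas \eqref{eq:traces} are due to \cite{BNS,BS}. Besides (W1)--(W3), the verification below uses the non-degeneracy of $h$, that is, the injectivity of $\phi\mapsto\phi(h_{(1)})h_{(2)}$ on $A^*$. It also uses the following identities from \cite[Section 2 and Lemma 4.13]{BNS}, for $x\in A$ and $\phi\in A^*$:
\begin{gather*}
1_{(1)}x\otimes1_{(2)}=x_{(1)}\otimes x_{(2)}S(x_{(3)}),\qquad
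x1_{(1)}\otimes1_{(2)}=x_{(1)}\otimes S^{-1}(x_{(3)})x_{(2)},\\
\hat g_L\phi=\phi(g_L\,\cdot\,),\qquad \phi\hat g_L=\phi(g_R\,\cdot\,).
\end{gather*}

\emph{First formula.} For a representation $Z$ with character $\chi_Z$, put $c=\chi_Z(g1_{(2)})1_{(1)}\in A^R$. By cyclicity of the trace and (W3),
\[
cx=\chi_Z\big(gx_{(2)}S(x_{(3)})\big)x_{(1)}=\chi_Z\big(gS^{-1}(x_{(3)})x_{(2)}\big)x_{(1)}=xc .
\]
So $S(c)$ is a central element of $A^L$, and $c$ is a scalar $\lambda(Z)$. Now $\Delta(g)=(g\otimes g)\Delta(1)$ gives $\chi_{Y\boxtimes Z}(g)=\chi_Y(g)\lambda(Z)$. Hence $\lambda(Z)=\chi_Z(g)/\chi_\one(g)$, and $\lambda$ is a character of the fusion ring that is positive on simple objects. There is only one such character \cite[Proposition 3.3.6]{EGNO}, so $\lambda(a)=d_a$.

\emph{Second formula.} By non-degeneracy, it suffices to show that both sides are solutions $\phi$ of $\phi(g^{-1}h_{(1)})h_{(2)}=1$. The left side is $\hat h(\xi^{-1}\,\cdot\,)$, and by (W2) and (W3),
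\[
\hat h(\xi^{-1}g^{-1}h_{(1)})h_{(2)}=\hat h(g_L^{-2}h_{(1)})h_{(2)}=g_R^{-2}\,\hat h(h_{(1)})h_{(2)}=1 .
\]
For the right side, let $s:a'\to a$ be any linear map between simple objects. By \eqref{eq:h1}, $h_{(1)}sS(h_{(2)})$ is an intertwiner. It vanishes if $a\ne a'$. If $a=a'$ it is the scalar $\Tr(sg)/\chi_a(g)$, by the computation in Lemma~\ref{lem:iota}. Take $s=|i\rangle\langle u|$, multiply on the left by $\langle i|g^{-1}$, and sum over an orthonormal basis $(i)$ of $a$. This gives
\[
\chi_a(g)\,\chi_a(g^{-1}h_{(1)})\,\langle u|S(h_{(2)})=\delta_{aa'}\langle u|\qquad(u\in a').
\]
Summing over $a$ yields $\sum_a\chi_a(g)\chi_a(g^{-1}h_{(1)})S(h_{(2)})=1$, and applying $S^{-1}$ completes the proof.

\end{document}
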